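\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{op}[theorem]{Open Question}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\title[Noether-type inequalities for elliptic $n$-folds]{Sharp Noether-type inequalities for $4$-folds of Kodaira dimension $3$ and for elliptic $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

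\begin{abstract}
We prove that every smooth projective $4$-fold $V$ of Kodaira dimension $3$ satisfies $\Ivol(V)\geq\frac1{12}p_g(V)-\frac16$, and that equality occurs for every odd $p_g\geq3$. This is one case of a family of inequalities for $n$-folds of Kodaira dimension $n-1$ whose canonical image has dimension $d\geq n-3$; these are sharp whenever $d$ is odd. We also show that the smallest Iitaka volume of a $3$-fold of Kodaira dimension $2$ with $p_g>0$ is $\frac1{24}$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$.

Noether's inequality $K^2\geq2p_g-4$ bounds the volume of a surface of general type from below by its geometric genus. Its sharp analogue for $3$-folds of general type is $\vol\geq\frac43p_g-\frac{10}3$ \cite{CCJ,CHJ}. In higher dimensions there is a linear inequality with inexplicit constants \cite{CJ}, and there are explicit bounds when the canonical image has dimension $n-1$ or $n-2$ \cite{CJL,CEW}.

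For varieties not of general type, the volume is replaced by the Iitaka volume. Chen, Hu, Jiang and Liu \cite{CHJL} proved the sharp inequalities $\Ivol\geq p_g-1$ in Kodaira dimension $1$, and $\Ivol\geq\frac34p_g-\frac54$ for $3$-folds of Kodaira dimension $2$. They asked for optimal inequalities in higher dimensions when $\kappa>1$ \cite[Open Question~4.7]{CHJL}. Our first result answers this for $4$-folds of Kodaira dimension $3$.

\begin{theorem}\label{thm:4fold}
Every smooth projective $4$-fold $V$ with $\kappa(V)=3$ satisfies
\[
\Ivol(V)\geq\frac1{12}p_g(V)-\frac16 .
\]
\end{theorem}

The \emph{canonical dimension} of $V$ is the dimension of the image of its canonical map. Theorem~\ref{thm:4fold} and \cite[Theorem~1.1]{CHJL} follow from the cases $n=4$ and $n=3$ of the next result.

\begin{theorem}\label{thm:nfold}
Let $V$ be a smooth projective $n$-fold with $\kappa(V)=n-1$ and canonical dimension $d\geq1$. Then
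\[
\Ivol(V)\geq
\begin{cases}
p_g(V)-d&\text{if }d=n-1,\\[4pt]
\dfrac{n(p_g(V)-d)-2}{(n-1)^2}&\text{if }d=n-2,\\[10pt]
\dfrac{n(p_g(V)-d)-4}{6(n-2)^3}&\text{if }d=n-3.
\end{cases}
\]
\end{theorem}

If $d$ is odd, each of these bounds is attained for all $p_g\in\{3d,5d,7d,\dots\}$; see Section~\ref{sec:ex}. In particular, equality occurs in Theorem~\ref{thm:4fold} for every odd $p_g\geq3$.

The constants in the last case come from the following theorem on $3$-folds.

\begin{theorem}\label{thm:3fold}
Let $G$ be a smooth projective $3$-fold with $\kappa(G)=2$ and $p_g(G)>0$. Let $\Delta$ be the reduced support of a member of $|K_G|$. Then
\[
\Ivol(K_G+\Delta)\geq\frac16\qquad\text{and}\qquad\Ivol(G)\geq\frac1{24}.
\]
\end{theorem}

Both bounds are attained by a $3$-fold whose canonical ring is a polynomial ring on generators of degrees $1,4,6$ (Example~\ref{ex:2}). For comparison, the minimum is $\frac1{100}$ for irregular $3$-folds with $\kappa=2$ \cite{LW}, and $\frac1{30}$ for $3$-folds of general type with $p_g>0$ \cite{BDY}.

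The $4$-folds on the Noether line are fibred by $3$-folds that are extremal for Theorem~\ref{thm:3fold}.

\begin{theorem}\label{thm:eq}
If equality holds in Theorem~\ref{thm:4fold}, then $|K_V|$ is composed with a pencil parametrized by $\bP^1$. If moreover $p_g(V)\geq4$, a very general member of the pencil has Iitaka volume $\frac1{24}$.
\end{theorem}

The proof has three parts.

First, we bound $\Ivol(V)$ in terms of $\Ivol(K_G+\Delta)$, where $G$ is a fibre of the canonical map. We filter the canonical ring of $G$ and apply weak positivity to each step. This is in the spirit of Xiao's method \cite{Xiao}, and it replaces the study of the bicanonical system in \cite{CHJL}.

Second, we prove Theorem~\ref{thm:3fold} on the base of the Iitaka fibration. The closest earlier work is Liu's on log surfaces with $p_g>0$ \cite{Liu}, where the smallest volumes come from Kodaira fibres with one more curve attached. His sharp bound for standard coefficients is $\frac1{168}$, so our constant requires more than the geometry of the base as a log surface. A numerical argument reduces the problem to star-shaped configurations of $(-2)$-curves. We exclude these by using the Weierstrass coefficients and the global constraints on multiple fibres.

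Third, we construct the extremal varieties as torsors under the universal elliptic curve with a point of order $6$.

\section{Preliminaries}

\subsection{Notation and conventions}
Log discrepancies are denoted by $a(C;S,B)$. For a $\bQ$-divisor $D$ of Iitaka dimension $k\geq1$ we put
\[
\Ivol(D)=\lim_{m\to\infty}\frac{h^0(mD)}{m^k/k!},
\]
where $m$ is sufficiently divisible, and $\Ivol(V)=\Ivol(K_V)$. We use the minimal model program, log abundance and inversion of adjunction for surfaces freely.

\subsection{Canonical maps}
\begin{setting}\label{set:can}
Let $V$ be a smooth projective variety of canonical dimension $d\geq1$. Choose a birational morphism $X\to V$ and a fibration $g\colon X\to W$ of smooth projective varieties representing the Stein factorization of the canonical map. Thus
\[
K_X\sim g^*H+D,
\]
where $H$ is free and big, $h^0(W,H)=p_g(V)$, and $D$ is the fixed part. We may assume that $\Delta=\Supp D$ has simple normal crossings. By \cite[Lemma~7.3]{Vie}, we may also assume that every prime divisor of $X$ whose image in $W$ has codimension at least $2$ is exceptional over $V$.

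Let $G$ be a very general fibre of $g$. Then $D|_G\in|K_G|$ has support $\Delta|_G$. By \cite[Proposition~1]{Fujita}, $k:=\kappa(G)$ equals $\kappa(V)-d$. We put $e=p_g(V)-d$. Since the canonical image is non-degenerate, $H^d\geq e\geq1$.
\end{setting}

\subsection{Canonical forms on genus one fibrations}\label{sub:ell}
Let $Y$ be a smooth projective variety birational to a curve of genus one over a function field $\bK$. This curve is a torsor under its Jacobian $E$, with class $\xi\in H^1(\bK,E)$. A \emph{divisor of $\bK$} is a prime divisor $C$ on some smooth model of $\bK$. We write $\bK_C$ for the completed strict henselization of $\bK$ at $C$.

Consider a rational top form $\omega=\eta\wedge\alpha$. Here $\eta\neq0$ is a rational top form of $\bK$, and $\alpha$ corresponds to $dx/y$ in an equation $y^2=4x^3-g_2x-g_3$ of $E$. The rational anti-pluricanonical forms
\[
\gamma_2=g_2\eta^{-4},\qquad\gamma_3=g_3\eta^{-6}
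\]
depend only on $\omega$. For a divisor $C$ of $\bK$, put
\[
\psi_C=-\min\{\tfrac14\ord_C\gamma_2,\ \tfrac16\ord_C\gamma_3\}.
\]
If the equation is minimal at $C$, then $\psi_C=\ell_C-c_C$, where
\[
\ell_C=\ord_C\eta,\qquad c_C=\min\{\tfrac14\ord_Cg_2,\tfrac16\ord_Cg_3\}\in[0,1).
\]

Let $F$ be the closed fibre of the minimal regular model of the torsor over the local ring of $C$. Its multiplicity $m_C$ is the order of $\xi$ in $H^1(\bK_C,E)$. We call $C$ \emph{multiple} if $m_C>1$; in that case $c_C=0$. By Kodaira's classification and canonical bundle formula \cite[V.7, V.12]{BHPV}, on this model we have
\begin{equation}\label{eq:kod}
\dv\omega=\Bigl(\ell_C+1-\frac1{m_C}\Bigr)F,\qquad\operatorname{lct}(F)=\frac1{m_C}-c_C .
\end{equation}
Every prime divisor of $Y$ is either horizontal or lies over a divisor of $\bK$. So for $\varphi\in\bK$, the form $\varphi\,\omega^m$ is holomorphic if and only if
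\begin{equation}\label{eq:hol}
\ord_C\varphi+m\Bigl(\ell_C+1-\frac1{m_C}\Bigr)\geq0\quad\text{for all divisors $C$ of }\bK.
\end{equation}

Now suppose that $\omega$ is holomorphic, that is, all $\ell_C\geq0$. We call $C$ \emph{vanishing} if $\ell_C>0$ or $m_C>1$. Equivalently, either $\psi_C>0$, or $\psi_C=0$ and $C$ is multiple. All other divisors satisfy $-1<\psi_C\leq0$.

\begin{lemma}\label{lem:log}
Let $D=\dv\omega$ on $Y$ and $\Delta=\Supp D$. Suppose that $\varphi\in\bK$ has a pole of order at most $m(1+\psi_C)$ along each vanishing divisor $C$, and no pole along any other divisor of $\bK$. Then $\varphi\in H^0(Y,m(D+\Delta))$.
\end{lemma}

\begin{proof}
A pole $\Gamma\subset Y$ of $\varphi$ lies over a vanishing divisor $C$. By \eqref{eq:kod}, we have $\ord_\Gamma\omega>0$ and $1+\ord_\Gamma\omega\geq(1+\psi_C)\ord_\Gamma F$.
\end{proof}

\begin{lemma}\label{lem:const}
Suppose that $E$ is constant, that is, obtained by base change from $\bC$. Then there are $N\geq1$ and $\varphi_1,\varphi_2\in\bK^*$ such that each $m_C$ is the order of $(\ord_C\varphi_1,\ord_C\varphi_2)$ in $(\bZ/N)^2$. In particular, over a curve there cannot be exactly one multiple fibre.
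\end{lemma}

\begin{proof}
If $N\xi=0$, then $\xi$ lifts to $H^1(\bK,E[N])\cong(\bK^*/\bK^{*N})^2$. The group $E(\bK_C)$ is divisible, so $H^1(\bK_C,E[N])\cong(\bZ/N)^2$ injects into $H^1(\bK_C,E)$. The last assertion holds because principal divisors have degree $0$.
\end{proof}

\subsection{A local inequality}
For a sharper estimate of the following kind in the case of a smooth curve, see \cite{HJL}.

\begin{lemma}\label{lem:lc}
Let $B_1,B_2$ be effective $\bQ$-divisors without common components on a smooth surface germ. Suppose that both have multiplicity at most $1$ and that $B_1\cdot B_2\leq1$. Then $B_1+B_2$ is log canonical.
\end{lemma}

\begin{proof}
By Varchenko's theorem \cite[Theorem~6.40]{KSC}, it suffices to test monomial valuations $v$ in analytic coordinates. Let the weights be $(1,\beta)$ with $\beta\geq1$, and put $x_i=v(B_i)$. The multiplicity bound gives $x_i\leq\beta$. The weighted blow-up gives $x_1x_2/\beta\leq B_1\cdot B_2\leq1$. Since $(\beta-x_1)(\beta-x_2)\geq0$, we get $x_1+x_2\leq\beta+1$.
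\end{proof}

\section{Threefolds of Kodaira dimension $2$ with positive geometric genus}

\subsection{Configurations of small volume}
\begin{setting}\label{set:S}
Let $S$ be a smooth projective surface and $\Sigma$ a connected reduced big divisor. We write $\equiv_\Sigma$ for equality of degrees on all components of $\Sigma$. A divisor is \emph{$\Sigma$-nef} if all these degrees are non-negative.

Let $\Theta\geq0$ be a $\bQ$-divisor with $\lfloor\Theta\rfloor=0$ and with no component in $\Sigma$. Assume that $\Sigma+\Theta$ has simple normal crossing support. Let $\Psi\geq0$ be a $\bQ$-divisor supported on $\Sigma$ with $\Psi\equiv_\Sigma K_S+\Theta$. Put $B=\Psi+\Sigma$, and let $B=L+N$ be the Zariski decomposition. The nef part $L$ is effective and supported on $\Sigma$.
\end{setting}

For an effective $N_0$ supported on $\Sigma$, we have
\begin{equation}\label{eq:min}
B-N_0\text{ is $\Sigma$-nef}\quad\Longrightarrow\quad N\leq N_0.
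\end{equation}
Indeed, $N-N_0$ then has non-negative degree on each component of $N$, and these components have a negative definite intersection matrix.

For $2\leq n_1\leq n_2\leq n_3$, a configuration of \emph{type $(n_1,n_2,n_3)$} is a simple normal crossing tree of $(-2)$-curves consisting of a central curve $C_0$ and three chains of $n_i-1$ curves. Put
\[
\nu=1-\frac1{n_1}-\frac1{n_2}-\frac1{n_3}.
\]
Let $P$ be the divisor with coefficients $\frac1{n_i},\frac2{n_i},\dots,1$ along the $i$-th arm, ending at $C_0$. Then $P^2=P\cdot C_0=\nu$, and $P$ is orthogonal to the other components. The configuration is big exactly when $\nu>0$.

\begin{proposition}\label{prop:star}
In Setting~\ref{set:S}, suppose that $L^2<\frac16$. Then there is a birational morphism $\pi\colon S\to S_1$ onto a smooth surface, contracting only curves of $\Sigma$, such that $\Sigma_1=\pi_*\Sigma$ is of some type $(n_1,n_2,n_3)$. Moreover,
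\[
0<(1+\psi_0)^2\nu<\tfrac16,
\]
where $\psi_0$ is the coefficient of $C_0$ in $\pi_*\Psi$.
\end{proposition}

Let $\pi\colon S\to S_1$ be any birational morphism onto a smooth surface which contracts only curves of $\Sigma$. Then $\Sigma$ is the full preimage of $\Sigma_1=\pi_*\Sigma$. For a rational $s\in[0,1]$, put $\theta=s\pi_*\Theta$. We call $(\pi,s)$ a \emph{test model} if $\theta$ has multiplicity at most $1$ at each point of $\Sigma_1$, and $K_{S_1}+\theta$ is $\Sigma_1$-nef. In that case, put
\[
A=\sum_{C\subset\Sigma}a_CC,\quad a_C=a(C;S_1,\theta)\geq1,\qquad Y=\pi^*(K_{S_1}+\theta)+(1-s)\Theta .
\]
Then $Y$ is $\Sigma$-nef and $B\equiv_\Sigma A+Y$. Hence $N\leq A$, and
\begin{equation}\label{eq:L2}
L^2=L\cdot B\geq L\cdot Q+L\cdot Y\qquad\text{whenever }0\leq Q\leq A.
\end{equation}
If $Q_1\geq0$ is supported on $\Sigma_1$ and $\theta+Q_1$ is log canonical along $\Sigma_1$, then $\pi^*Q_1\leq A$.

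The next lemma is a numerical counterpart of the restriction inequality in \cite[Lemma~2.9]{CHJL}.

\begin{lemma}\label{lem:tau}
Fix a test model. Let $Q$ be nef with $0\leq Q\leq A$, and let $\sigma$ be a component of $\Sigma$ with $\tau=Q\cdot\sigma>0$. Then
\[
L^2\geq\frac{a_\sigma\tau^2}{1+\tau}.
\]
In particular, $L^2\geq\frac16$ if $\tau\geq\frac12$.
\end{lemma}

\begin{proof}
We first find $N'\geq0$, supported on $\Sigma-\sigma$, such that $B-N'$ has degree at least $-1$ on $\sigma$ and non-negative degree on the other components of $\Sigma$.

If $\sigma\not\subset\Supp N$, take $N'=N$. Otherwise, as $\Sigma$ is connected and big, there is a chain of distinct components $\sigma=\sigma_0,\dots,\sigma_l$ of which only $\sigma_l$ is not in $\Supp N$. Let $N'$ be the negative part of $B$ relative to the components of $N$ outside this chain. Then $N'\leq N$, and $B-N'$ has non-negative degree on those components, with degree $0$ on $\Supp N'$. For a component $C\not\subset\Supp N$ we have $(B-N')\cdot C\geq L\cdot C\geq0$.

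It remains to treat $\sigma_i$ for $i<l$. Contract $\Supp N'$ to obtain a normal surface. The divisor $K_S+\Sigma+\Theta-N'$ is the numerical pull-back of its image. So its restriction to $\sigma_i$ is $K_{\sigma_i}$ plus a different, which is effective. This different has coefficient at least $1$ at each point where $\sigma_i$ meets a neighbour in the chain. Thus the degree is at least $-1$ for $i=0$, and at least $0$ for $0<i<l$.

Now put $N_0=(\tau N'+A-Q)/(1+\tau)$. Then
\[
(1+\tau)(B-N_0)\equiv_\Sigma\tau(B-N')+Y+Q
\]
is $\Sigma$-nef. By \eqref{eq:min}, the coefficient of $\sigma$ in $N$ is at most $a_\sigma/(1+\tau)$. Since $A-N\geq0$, it follows from \eqref{eq:L2} that
\[
L^2\geq L\cdot Q\geq(A-N)\cdot Q\geq\frac{a_\sigma\tau}{1+\tau}\,\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
We use the same letter for a curve and its strict transform.

\emph{Step 1. Choice of a test model.}
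Suppose that a component $C$ of $\Sigma$ has $(K_S+\Theta)\cdot C=\Psi\cdot C<0$. Then $C$ is a $(-1)$-curve with $\Theta\cdot C<1$. Contracting it keeps the multiplicities of $\Theta$ along $\Sigma$ below $1$. Repeating this gives a test model with $s=1$.

Next decrease $s\geq0$ as far as possible while $K_{S_1}+\theta$ stays $\Sigma_1$-nef. If $s>0$, some component $C$ has $\theta\cdot C=-K_{S_1}\cdot C>0$. If also $C^2<0$, then $C$ is a $(-1)$-curve with $\theta\cdot C=1$. Contracting it gives another test model, and we repeat.

In the end, either $s=0$, or there is a component $C$ with $C^2\geq0$ and $I:=\theta\cdot C=-K_{S_1}\cdot C\geq1$. Below, $\mu$ denotes the largest multiplicity of a point of the curve $C$ under consideration, so $2p_a(C)\geq\mu(\mu-1)$.

\emph{Step 2. We have $s=0$.}
Otherwise take $C$ as above, so that $C^2=2p_a(C)-2+I$. By Lemma~\ref{lem:lc}, the nef divisor $Q=\pi^*C/\max\{I,\mu\}$ satisfies $Q\leq A$.

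If $p_a(C)\geq1$ or $I\geq4$, then $C^2\geq\frac12\max\{I,\mu\}$, and we apply Lemma~\ref{lem:tau} with $\sigma=C$.

If $p_a(C)=0$ and $I=2$, then $C^2=0$. So another component $\sigma$ of $\Sigma_1$ meets $C$, and $Q\cdot\sigma\geq\frac12$.

If $p_a(C)=0$ and $I=3$, then $C^2=1$. Blow up a general point of $C$ on $S$, with exceptional curve $\sigma$. Replace $\Sigma$ by its total transform, and $\Psi$ by its pull-back plus $\sigma$. This preserves the setting and $L^2$. Now $\frac13(\pi^*C-\sigma)$ is nef, $a_\sigma=2$, and $\tau=\frac13$.

In each case Lemma~\ref{lem:tau} gives $L^2\geq\frac16$, a contradiction.

\emph{Step 3. The shape of $\Sigma_1$.}
Now $K_{S_1}$ is $\Sigma_1$-nef. Let $C$ be a component, and let $0<t\leq1/\mu$ satisfy $(K_{S_1}+tC)\cdot C\geq0$. Then $Q=t\pi^*C\leq A$, and $Y+Q$ is $\Sigma$-nef. So $N\leq A-Q$, and $C$ has coefficient at least $t$ in $L$. By \eqref{eq:L2},
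\[
L^2\geq t\,(K_{S_1}+tC)\cdot C\qquad\text{and}\qquad L^2\geq t\,K_{S_1}\cdot C .
\]
If $\mu\geq3$, the first inequality with $t=1/\mu$ gives $L^2\geq(\mu^2-\mu-2)/\mu^2\geq\frac49$. So $\mu\leq2$. If $K_{S_1}\cdot C\geq1$, the second with $t=\frac13$ gives $L^2\geq\frac13$. So $K_{S_1}\equiv_{\Sigma_1}0$.

There is no nef effective integral divisor $F\neq0$ supported on $\Sigma_1$ with $\frac12F$ log canonical. Indeed, since $\Sigma_1$ is big, some component $\sigma$ would have $F\cdot\sigma\geq1$, and Lemma~\ref{lem:tau} would apply to $\frac12\pi^*F$. This excludes, in turn:
\begin{itemize}
\item a component with $p_a\geq1$, so all components are $(-2)$-curves;
\item two components with intersection number at least $2$;
\item a cycle of components, including three components through one point;
\item a subconfiguration $\widetilde D_r$ with $r\geq4$, whose null vector has coefficients $1$ and $2$.
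\end{itemize}
A chain of $(-2)$-curves is not big. So $\Sigma_1$ is of some type $(n_1,n_2,n_3)$ with $\nu>0$.

\emph{Step 4. The inequality.}
Contract the three arms, and let $\pi'\colon S\to S'$ be the resulting morphism. Let $\Gamma$ and $\Theta'$ be the images of $C_0$ and $\Theta$. The different of $K_{S'}+\Gamma$ on $\Gamma$ has coefficients $1-1/n_i$, and
\[
(K_{S'}+\Gamma)\cdot\Gamma=\nu,\qquad\Theta'\cdot\Gamma=\pi_*\Psi\cdot P=\psi_0\nu.
\]
Let $t\in[0,1]$ be maximal with $t\psi_0\nu\leq1/n_3$. By inversion of adjunction, $(S',\Gamma+t\Theta')$ is log canonical along $\Gamma$. Hence
\[
N_0=K_S+\Sigma+t\Theta-\pi'^*(K_{S'}+\Gamma+t\Theta')
\]
is effective and does not contain $C_0$. Also $B-N_0$ is $\Sigma$-nef, so $N\leq N_0$. Thus $C_0$ has coefficient $1+\psi_0$ in $L$, and $L\cdot C_0\geq(1+t\psi_0)\nu$. Therefore
\[
L^2\geq(1+\psi_0)(1+t\psi_0)\nu .
\]
If $t<1$, the right side is at least $\nu+\frac1{n_3}=1-\frac1{n_1}-\frac1{n_2}\geq\frac16$. So $t=1$.
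\end{proof}

\subsection{Exclusion of the star-shaped configurations}
\begin{proof}[Proof of Theorem~\ref{thm:3fold}]
Let $\omega$ be a holomorphic $3$-form whose divisor $D$ has support $\Delta$. Since $D+\Delta\leq2D$, it suffices to prove the first inequality. We apply \S\ref{sub:ell} to the Iitaka fibration of $G$.

\emph{Step 1. Reduction to Setting~\ref{set:S}.}
Choose a smooth projective model $S$ of $\bK$ on which the linear system spanned by $\gamma_2^3$ and $\gamma_3^2$ has free moving part. We also require that the multiple curves, together with the divisors of the non-zero $\gamma_i$, have simple normal crossing support.

Let $\Sigma^+$ be the sum of the vanishing curves on $S$, and put $\Psi^+=\sum_{C\subset\Sigma^+}\psi_CC$. For a general linear combination $\gamma$ of $\gamma_2^3$ and $\gamma_3^2$, define
\[
\Theta=\tfrac1{12}\dv\gamma+\Psi^+ .
\]
Then $K_S+\Theta\sim_\bQ\Psi^+$. The divisor $\Theta$ has coefficients in $[0,1)$ and no component in $\Sigma^+$. The support of $\Sigma^++\Theta$ has simple normal crossings.

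By \eqref{eq:hol} and $\kappa(G)=2$, the divisor $\Sigma^+$ is big. Let $\Sigma$ be a big connected component of it, and let $\Psi$ be the part of $\Psi^+$ supported on $\Sigma$. We are now in Setting~\ref{set:S}.

For a divisor $C$ exceptional over $S$ with centre on $\Sigma$, we have
\[
1+\psi_C\geq1-\tfrac1{12}\ord_C\gamma=a(C;S,\Theta)+\ord_C\Psi .
\]
Here $a(C;S,\Theta)>1$, because $\Theta$ has multiplicity less than $1$ along $\Sigma$. Also $a(C;S,\Theta)\geq\ord_C\Sigma$. So $C$ is vanishing, and $1+\psi_C\geq\ord_CB$. Lemma~\ref{lem:log} gives
\[
\Ivol(K_G+\Delta)\geq\vol(B)=L^2.
\]

Suppose that $L^2<\frac16$, and take $\pi\colon S\to S_1$ as in Proposition~\ref{prop:star}. Every vanishing curve on $S_1$ that meets $\Sigma_1$ is a component of $\Sigma_1$.

\emph{Step 2. The poles of $\gamma_2$ and $\gamma_3$.}
Let $Z$ be a $\Sigma_1$-nef integral divisor supported on $\Sigma_1$, and let $c$ be its coefficient along $C_0$. Then $c\nu=Z\cdot P\geq0$. If $c=0$, then $Z\equiv_{\Sigma_1}0$, and so $Z=0$ because the arms are negative definite.

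Suppose that $c>0$. Along the $i$-th arm, the coefficients of $Z$, preceded by $z_0=0$, form a convex sequence $z_0,z_1,\dots,z_{n_i}=c$. So $z_1\leq c/n_i$ and $c-z_{n_i-1}\geq\lceil c/n_i\rceil$. The inequality $Z\cdot C_0\geq0$ then gives
\begin{equation}\label{eq:ceil}
\lceil c/n_1\rceil+\lceil c/n_2\rceil+\lceil c/n_3\rceil\leq c .
\end{equation}

For each non-zero $\gamma_j$, let $-Z_j$ be the part of its divisor on $S_1$ supported on $\Sigma_1$. The remaining part is effective near $\Sigma_1$, since poles of $\gamma_j$ are vanishing curves. As $K_{S_1}\equiv_{\Sigma_1}0$, the divisor $Z_j$ is $\Sigma_1$-nef. By definition, $\pi_*\Psi$ is the coefficientwise maximum of the divisors $Z_j/2j$.

\emph{Step 3. The case $\psi_0>0$.}
Consider any $Z_j$ with $c>0$; there is at least one. Then $(1+c/6)^2\nu<\frac16$. By \eqref{eq:ceil} we have $c\geq3$, so $\nu<\frac2{27}$. Thus the type is $(2,4,5)$ or $(2,3,n_3)$.

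For type $(2,4,5)$ we have $\nu=\frac1{20}$, so $c\leq4$. For type $(2,3,n_3)$, \eqref{eq:ceil} gives $c\geq6$. Hence $n_3=7$ and $c\leq9$. The values $7,8,9$ violate \eqref{eq:ceil}, so $c=6$.

In both cases $c<n_3$. Let $\sigma$ be the end curve of the third arm. Its coefficient in each $Z_j$ is at most $0$. So $\psi_\sigma=0$, and $\sigma$ is multiple.

The curve $\Sigma_1-\sigma$ supports a Kodaira configuration $F$ of type $\mathrm{III}^*$ or $\mathrm{II}^*$, with $F\cdot\sigma=1$. The divisor $\pi_*\Psi\equiv_{\Sigma_1}\pi_*\Theta$ is $\Sigma_1$-nef and supported on $F$. So it equals $bF$ for some $b>0$, and $\pi_*\Theta$ is disjoint from $F$. Over a neighbourhood of $F$ we therefore have $\Psi=b\pi^*F+K_{S/S_1}$. In particular $\Psi^+\geq b\pi^*F$, while $\Psi^+\cdot\pi^*F=0$.

By the Hodge index theorem, the nef part of $\Psi^+\sim_\bQ K_S+\Theta$ is numerically a positive multiple of $\pi^*F$. It is semiample by log abundance. So $F$ supports a fibre of a genus one fibration on $S_1$. This fibre is simply connected, hence not multiple.

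Let $T$ be a general fibre. It meets $\sigma$ transversally in one point, and meets no other component of $\Sigma^++\Theta$. The restrictions of $\gamma_2$ and $\gamma_3$ to $T$ are regular sections of powers of the trivial bundle $K_{S_1}|_T$. Hence $E$ is constant over $T$. The restricted torsor has exactly one multiple fibre, which contradicts Lemma~\ref{lem:const}.

\emph{Step 4. If $\psi_0=0$, then $E$ is constant and $S_1$ is birational to a K3 surface.}
Now all $Z_j$ vanish. So the discriminant $\delta=\gamma_2^3-27\gamma_3^2\neq0$ is regular near $\Sigma_1$. Write $\dv\delta=-Z+O$, where $Z\leq0$ is supported on $\Sigma_1$ and $O$ has no component in $\Sigma_1$. Then $Z\equiv_{\Sigma_1}O$ is $\Sigma_1$-nef. By Step~2, $Z=0$, and so $O$ is disjoint from $\Sigma_1$.

An irreducible cover of $S_1$ obtained by extracting a twelfth root of $\delta$ is therefore \'etale over $\Sigma_1$. As $\Sigma_1$ is simply connected, its preimage is a disjoint union of copies of $\Sigma_1$. Each copy supports a divisor of positive square, so the cover has degree $1$ by the Hodge index theorem. Thus $\delta=\eta^{-12}$ for a rational $2$-form $\eta$ with no zeros or poles near $\Sigma_1$.

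Use this $\eta$ to write $\omega=\eta\wedge\alpha$. The functions $g_2$ and $g_3$ are regular near $\Sigma_1$. Curves disjoint from $\Sigma_1$ have a negative definite intersection matrix, so $g_2$ and $g_3$ are constant. Hence $E$ is constant, and $\ord_C\eta=\ell_C\geq0$ for all $C$.

So $\eta$ is holomorphic, and its divisor is disjoint from $\Sigma_1$. It follows that $\kappa(S_1)=0$, and that contracting this divisor gives a minimal surface $S_2$ with trivial canonical class which contains $\Sigma_1$. Thus $S_2$ is a K3 surface. On $S_2$, all components of $\Sigma_1$ are multiple, and all other multiple curves are disjoint from $\Sigma_1$.

\emph{Step 5. The case $\psi_0=0$.}
By Lemma~\ref{lem:const}, each curve $C$ on $S_2$ carries an element $x_C\in(\bZ/N)^2$, which is non-zero exactly when $C$ is multiple. These elements satisfy $\sum_Cx_C\,(C\cdot C')=0$ for every curve $C'$. So the values along the $i$-th arm are $b_i,2b_i,\dots,n_ib_i$ for some $b_i$, with
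\[
n_1b_1=n_2b_2=n_3b_3=b_1+b_2+b_3 .
\]
None of these values is zero. The types with $0<\nu<\frac16$ are $(2,5,7)$ and types in the following table. In each column, the relations force the stated value to vanish, a contradiction.
\[
\begin{array}{c|ccccc}
\text{type}&(2,3,n_3)&(2,4,n_3)&(3,3,n_3)&(2,5,5)&(2,5,6)\\\hline
\text{value}&(n_3-6)b_3&(n_3-4)b_3&(n_3-3)b_3&5b_3&4b_2
\end{array}
\]

For type $(2,5,7)$, the components of $\Sigma_1$ span a lattice $M$ of rank $12$ with $|M^\vee/M|=11$. The other multiple curves span an orthogonal root lattice $R$ of rank at most $20-12=8$. So $r=|R^\vee/R|$ is prime to $11$.

Choose $\varphi\in\{\varphi_1,\varphi_2\}$ whose order along $C_0$ is not divisible by $N$. Modulo integral divisors, write $\frac1N\dv\varphi=x+y$ with $x\in M\otimes\bQ$ and $y\in R\otimes\bQ$. Then $x+y\in\operatorname{NS}(S_2)$, so $x\in M^\vee\setminus M$ and $y\in R^\vee$. Hence $rx\in\operatorname{NS}(S_2)$, and $rx$ generates $M^\vee/M$. So $M^\vee$ is an integral lattice. This is impossible, as its discriminant is $\pm\frac1{11}$.
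\end{proof}

\section{Noether-type inequalities for $n$-folds of Kodaira dimension $n-1$}

\subsection{A lower bound from the fibres of the canonical map}
We work in Setting~\ref{set:can} with $k\geq1$. For a rational $u\in(0,1]$, put
\[
D_u=\min\{D,\,u(D+\Delta)\},\qquad\rho(u)=\Ivol(D_u|_G),\qquad H_u=(1-u)H+uK_W,
\]
where the minimum is taken coefficientwise. Put $\rho(0)=0$. Since $uD\leq D_u\leq D$, each $D_u|_G$ has Iitaka dimension $k$. The function $\rho$ is non-decreasing, $\rho(1)=\Ivol(G)$, and
\[
\rho(u)=wu^k\quad\text{for }u\leq\tfrac12,\qquad\text{where }w=\Ivol(K_G+\Delta|_G).
\]

\begin{proposition}\label{prop:sum}
Suppose that $\dim G\leq3$. For rational numbers $0=u_0<\dots<u_l\leq1$, we have
\[
\Ivol(V)\geq\binom{d+k}{d}\sum_{j=1}^l\bigl(\rho(u_j)-\rho(u_{j-1})\bigr)\vol(H_{u_j}).
\]
\end{proposition}

\begin{proof}
Write $D_u=u(D+\Delta_u)$, so that $0\leq\Delta_u\leq\Delta$. Then $(X,\Delta_u)$ is log canonical, and
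\begin{equation}\label{eq:dec}
K_X\sim_\bQ u(K_{X/W}+\Delta_u)+g^*H_u+(D-D_u).
\end{equation}
The log canonical ring of the generic fibre of $(X,\Delta_u)$ is finitely generated \cite{KMM}. Choose $r$ so that $r\Delta_u$ is integral and the $r$-th Veronese subring is generated in degree one.

The sheaf $\mathcal F=g_*\mathcal O_X(r(K_{X/W}+\Delta_u))$ is weakly positive by the theorem of Campana and Fujino \cite[Theorem~1.1]{Fujino}. That is, given an ample $A$ on $W$ and $\alpha\geq1$, the sheaf $(S^{\alpha\beta}\mathcal F)^{\vee\vee}\otimes\mathcal O_W(\beta A)$ is generically generated by global sections for some $\beta\geq1$.

Fix a rational $\varepsilon>0$ and take $\alpha$ large. Multiply these sections together and use \eqref{eq:dec}. For all sufficiently divisible $m$, we obtain $h^0(G,mD_u|_G)$ rational sections of
\[
mK_X-mg^*(H_u-\varepsilon A)
\]
that are linearly independent over $\bC(W)$. Their poles lie over a subset of codimension at least $2$ in $W$, so they are exceptional over $V$.

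Do this for each $u_j$, and regard all the sections as rational $m$-canonical forms. Successively select
\[
h^0(G,mD_{u_j}|_G)-h^0(G,mD_{u_{j-1}}|_G)
\]
forms from the $j$-th family, so that all selected forms remain independent over $\bC(W)$. Here the second term is omitted when $j=1$.

Multiply the forms selected at step $j$ by a basis of $H^0(W,m(H_{u_j}-\varepsilon A))$. The products are holomorphic on $V$ and linearly independent over $\bC$. Let $m\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:adj}
For $x\geq0$ we have $\vol(K_W+(d+x)H)\geq ex^d+d(e-2)x^{d-1}$.
\end{lemma}

\begin{proof}
If $H^d=1$, then $e=1$ and $|H|$ maps $W$ birationally onto $\bP^d$. So the volume is at least $\max\{x-1,0\}^d\geq x^d-dx^{d-1}$.

Suppose that $H^d\geq2$, and let $C$ be the intersection of $d-1$ general members of $|H|$. By Kawamata--Viehweg vanishing, $H^0(K_W+dH)$ surjects onto $H^0(K_C+H|_C)$. The latter system is free, so $|K_W+dH|$ has no base point on $C$. On a resolution of its base locus, its moving part $M$ satisfies
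\[
M\cdot H^{d-1}=2g(C)-2+H^d\geq e-2.
\]
The volume is therefore at least $(M+xH)^d\geq ex^d+d(e-2)x^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfold}]
If $d=n-1$, then $\Ivol(V)\geq H^d\geq e$. Otherwise $k=n-1-d\in\{1,2\}$ and $\dim G=k+1$. For $0\leq u\leq\frac1{d+1}$, Lemma~\ref{lem:adj} gives
\begin{equation}\label{eq:Hu}
\vol(H_u)\geq e\bigl(1-(d+1)u\bigr)^d+d(e-2)u\bigl(1-(d+1)u\bigr)^{d-1}.
\end{equation}
Apply Proposition~\ref{prop:sum} to fine partitions of $[0,\frac12]$, and integrate \eqref{eq:Hu} over $[0,\frac1{d+1}]$. This yields
\begin{equation}\label{eq:main}
\Ivol(V)\geq\binom{d+k}{d}w\int_0^{1/2}\vol(H_u)\,ku^{k-1}\,du\geq w\,\frac{ne-2k}{(d+1)^{k+1}}.
\end{equation}
If $k=2$, then $w\geq\frac16$ by Theorem~\ref{thm:3fold}. If $k=1$, the base curve of the Iitaka fibration of $G$ has a vanishing point by \eqref{eq:hol}. So $w\geq1$ by Lemma~\ref{lem:log}.
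\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4fold}]
We may assume that $p_g\geq3$. For $d=1,2,3$, Theorem~\ref{thm:nfold} gives the bounds
\[
\frac{p_g-2}{12},\qquad\frac{4p_g-10}9,\qquad p_g-3,
\]
respectively. Since $p_g\geq d+1$, the last two are strictly larger than the first.
\end{proof}

\subsection{The equality case}
\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Equality forces $p_g\geq3$, $d=1$, $w=\frac16$, and equality in \eqref{eq:Hu}. The last condition gives $W=\bP^1$, so $\deg H_u=p_g-1-u(p_g+1)$.

If $p_g\geq4$, this degree is positive for some rational $u>\frac12$. Add this $u$ to the partitions used for \eqref{eq:main}. Proposition~\ref{prop:sum} then shows that $\rho(u)=\rho(\frac12)$.

The coefficients of $D_u$ are concave functions of $u$, and the graded linear series of all the $D_u|_G$ generate the same field. So $\rho^{1/2}$ is concave, by the Brunn--Minkowski inequality for Newton--Okounkov bodies \cite{KK}. Since $\rho$ is non-decreasing, we obtain $\Ivol(G)=\rho(1)=\rho(\frac12)=\frac1{24}$.
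\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Torsors from the modular curve of level $6$}
The modular elliptic surface of $\Gamma_1(6)$ is a semistable rational elliptic surface. It has a section of order $6$, and singular fibres $\mathrm I_1,\mathrm I_2,\mathrm I_3,\mathrm I_6$ \cite{Bea}. Choose a coordinate $t$ on its base so that the fibre over $0$ is $\mathrm I_1$, and the fibres over $1$ and $\infty$ are smooth. Let $E/\bC(t)$ be the generic fibre.

By Ogg--Shafarevich theory \cite[\S5.4]{CD}, torsors under a rational elliptic surface exist with any prescribed local invariants. So there is a class $\xi_0\in H^1(\bC(t),E)$ whose only multiple fibre lies over $0$ and has multiplicity $2$.

Let $\bK\supset\bC(t)$ be a function field. For $\varphi\in\bK^*$, let $\langle\varphi\rangle\in H^1(\bK,E)$ be the image of its Kummer class under $\mu_6\cong\bZ/6\subset E$. At a divisor $C$ of $\bK$, the local classes are as follows.
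\begin{enumerate}
\item Suppose that $\ord_Ct\leq0$. Then $\xi_0$ is trivial over $\bK_C$. So is $\langle\varphi\rangle$ if $6\mid\ord_C\varphi$. If $E$ has good reduction, then $\langle\varphi\rangle$ has the same order as $\ord_C\varphi\in\bZ/6$.
\item Suppose that $\ord_Ct>0$. Then $\langle\varphi\rangle$ is trivial over $\bK_C$, and $\xi_0$ has the same order as $\ord_Ct\in\bZ/2$.
\end{enumerate}
For (1), the torsor $\xi_0$ has \'etale local sections away from $t=0$, and the rest is as in Lemma~\ref{lem:const}. For (2), over $\bC((t))$ the curve $E$ is a Tate curve $\mathbb G_m/q^\bZ$ with $\ord q=1$. So $\mu_6\to E$ factors through $\mathbb G_m$, and Hilbert's Theorem 90 applies. Moreover, $H^1(\bK_C,E)$ injects into $H^2(\bK_C,\bZ)$, and $\xi_0$ maps to the quadratic character of $\sqrt t$.

\subsection{Varieties attaining equality}
Fix an odd integer $d\geq1$ and an even integer $a\geq2$. Let $W=\bP^1\times\bP^{d-1}$ and $H=\mathcal O(a,1)$. Then $h^0(H)=d(a+1)$ and $H^d=e=ad$. The class $H-K_W=\mathcal O(a+2,d+1)$ is very ample and divisible by $2$. Represent it by a divisor $\Lambda$ with even coefficients.

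For $u\leq\frac1{d+1}$, the divisor $H_u=H-u\Lambda$ has volume
\[
d\bigl(a-(a+2)u\bigr)\bigl(1-(d+1)u\bigr)^{d-1},
\]
which is the right side of \eqref{eq:Hu}. For $\frac1{d+1}<u\leq\frac12$ its volume is $0$. So the second inequality in \eqref{eq:main} is an equality for this $(W,H)$.

A general Weierstrass fibration over $W$ with fundamental line bundle $\Lambda$ attains the first bound of Theorem~\ref{thm:nfold}. We now treat the other two.

\begin{example}[$n=d+3$]\label{ex:2}
Let $Z\to W$ be the $\bP(1,2,3)$-bundle compactifying the total space of $\mathcal O(2\Lambda)\oplus\mathcal O(3\Lambda)$, with divisor at infinity $T$. The fibre coordinates are rational functions $y,z$ with
\[
\dv y=T_y-2T-2\Lambda,\qquad\dv z=T_z-3T-3\Lambda,
\]
where $T_y$ and $T_z$ are the coordinate divisors, and pull-backs from $W$ are omitted. Take a general $h\in H^0(W,6\Lambda)\subset\bC(W)$, and put
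\[
t=\frac{z^2}{y^3+h}.
\]
Let $V$ be a smooth projective model of the torsor $\xi_0+\langle z\rangle$ over $\bC(Z)$.

\emph{The canonical system.} The pencil defining $t$ has class $M=6T+6\Lambda$. Also $K_Z\sim K_W-6T-5\Lambda$, so $K_Z+M\sim H$. The variety $Z$ has only transversal $A_1$ and $A_2$ singularities, and they lie on $T$. The pencil has no base point on $T$, and its general member is smooth along the base locus.

Hence, on any resolution $Z'$ on which $t$ is a morphism, $K_{Z'}+t^*\mathcal O(1)$ is the pull-back of $H$ plus an effective exceptional divisor. By semistability, $t^*\mathcal O(1)$ is the bundle of minimal differentials of $E$. So \eqref{eq:hol} gives $H^0(V,K_V)=H^0(W,H)$. Thus $p_g(V)=d(a+1)$, and the canonical dimension is $d$.

\emph{An upper bound for the plurigenera.} By (1) and (2), the only multiple divisor on $Z$ is $T$, and $m_T=2$. So for even $m$,
\begin{equation}\label{eq:upper}
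H^0(V,mK_V)\subset H^0\bigl(Z,m(H+\tfrac12T)\bigr)=\bigoplus_{2i+3j\leq m/2}H^0\bigl(W,mH-(2i+3j)\Lambda\bigr)\,y^iz^j .
\end{equation}

\emph{The fibres over $W$.} A very general fibre $G$ is the corresponding torsor over $\bP(1,2,3)$. On the minimal resolution of this surface, let $C_1$ be the curve over the $A_1$ point, and let $C_2,C_3$ be the curves over the $A_2$ point.

We have $\ord_{C_1}t=1$, so $m_{C_1}=2$. Along $C_2$ and $C_3$, the function $t$ is infinite and $z$ has orders $-2$ and $-1$. So $m_{C_2}=3$ and $m_{C_3}=6$. The pull-back of $\frac12T$ is
\[
\tfrac12T+\tfrac14C_1+\tfrac13C_2+\tfrac16C_3 .
\]
Its coefficients are at most $\frac12$, and its multiplicity at every point is less than $1$. Hence $\frac12\ord_CT\leq\ell_C+1-1/m_C$ for every divisor $C$ over $\bP(1,2,3)$. By \eqref{eq:hol},
\[
H^0(G,mK_G)=H^0\bigl(\bP(1,2,3),\lfloor\tfrac m2\rfloor T\bigr).
\]
So the canonical ring of $G$ is a polynomial ring on generators of degrees $1,4,6$, and $\Ivol(G)=\frac1{24}$. Both bounds of Theorem~\ref{thm:3fold} are therefore attained.

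\emph{Conclusion.} It follows that $\kappa(V)=d+2=n-1$. The number of pairs $(i,j)$ with $2i+3j\leq um$ is asymptotic to $\frac16\cdot\frac{(um)^2}2$. So \eqref{eq:upper} bounds $\Ivol(V)$ from above by the middle term of \eqref{eq:main} with $k=2$ and $w=\frac16$. Thus $V$ attains the third bound of Theorem~\ref{thm:nfold}. For $d=1$ we obtain $4$-folds with
\[
\kappa(V)=3,\qquad p_g(V)=a+1,\qquad\Ivol(V)=\frac{a-1}{12}.
\]
\end{example}

\begin{example}[$n=d+2$]
Let $Z\to W$ be the $\bP^1$-bundle compactifying the total space of $\mathcal O(\Lambda)$. Let $y$ be the fibre coordinate and $T$ the divisor at infinity. For a general $h\in H^0(W,2\Lambda)$, put $t=y^2/(y^2+h)$. Let $V$ be a smooth projective model of the torsor $\langle y^3\rangle$.

The pencil has class $M=2T+2\Lambda$, its general member is smooth, and again $K_Z+M\sim H$. The only multiple divisor on $Z$ is $T$, with $m_T=2$. As in Example~\ref{ex:2}, we get $p_g(V)=d(a+1)$ and $\kappa(V)=d+1$. For even $m$,
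\[
h^0(V,mK_V)\leq\sum_{0\leq i\leq m/2}h^0(W,mH-i\Lambda).
\]
So $V$ attains the second bound of Theorem~\ref{thm:nfold}. For $d=1$, varieties with these invariants were constructed as bidouble covers in \cite[Example~4.2]{CHJL}.
\end{example}

Both constructions need $H-K_W$ to be divisible by $2$. This leaves the following question.

\begin{op}
What are the optimal inequalities in the last two cases of Theorem~\ref{thm:nfold} when $d$ is even? What are they when $d\leq n-4$?
\end{op}

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Bea} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\bP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris \textbf{294} (1982), 657--660.
\bibitem{BDY} P. Bie, P. Du, Z. Yu, \emph{Canonical volumes of threefolds with positive geometric genus}, arXiv:2611.14402.
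\bibitem{CCJ} J. A. Chen, M. Chen, C. Jiang, \emph{The Noether inequality for algebraic $3$-folds}, Duke Math. J. \textbf{169} (2020), 1603--1645.
\bibitem{CEW} M. Chen, L. Esser, C. Wang, \emph{On explicit birational geometry for minimal $n$-folds of canonical dimension $n-1$}, arXiv:2201.08966.
\bibitem{CHJ} M. Chen, Y. Hu, C. Jiang, \emph{The Noether inequality for $3$-folds and three moduli spaces with minimal volumes}, Proc. Lond. Math. Soc. \textbf{131} (2025), e70078.
\bibitem{CHJL} M. Chen, Y. Hu, C. Jiang, Y. Liu, \emph{Sharp Noether-type inequalities for $3$-folds of intermediate Kodaira dimensions}, arXiv:2610.02689.
\bibitem{CJL} M. Chen, C. Jiang, B. Li, \emph{On minimal varieties growing from quasismooth weighted hypersurfaces}, J. Differential Geom. \textbf{127} (2024), 35--76.
\bibitem{CJ} M. Chen, Z. Jiang, \emph{A reduction of canonical stability index of $4$ and $5$ dimensional projective varieties with large volume}, Ann. Inst. Fourier \textbf{67} (2017), 2043--2082.
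\bibitem{CD} F. Cossec, I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.
\bibitem{Fujino} O. Fujino, \emph{Notes on the weak positivity theorems}, arXiv:1406.1834.
\bibitem{Fujita} T. Fujita, \emph{Some remarks on Kodaira dimensions of fiber spaces}, Proc. Japan Acad. Ser. A \textbf{53} (1977), 28--30.
\bibitem{HJL} J. Han, C. Jiang, Y. Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math. Sigma \textbf{10} (2022), e38.
\bibitem{KK} K. Kaveh, A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.
\bibitem{KMM} S. Keel, K. Matsuki, J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994), 99--119.
\bibitem{KSC} J. Koll\'ar, K. E. Smith, A. Corti, \emph{Rational and nearly rational varieties}, Cambridge Univ. Press, 2004.
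\bibitem{Liu} W. Liu, \emph{The minimal volume of log canonical surfaces of general type with positive geometric genus}, arXiv:1706.03716.
\bibitem{LW} Z. Liu, P. Wang, \emph{On irregular threefolds of Kodaira dimension two}, arXiv:2610.34955.
\bibitem{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.
\bibitem{Xiao} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.
\end{thebibliography}

\end{document}
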